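# Blowup equations for Argyres-Douglas theories from Liouville irregular states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove blowup equations of Nakajima-Yoshioka type for the strong coupling expansions of the $(A_1,A_{2n-3})$ and $(A_1,D_{2n})$ partition functions, defined as Liouville irregular conformal blocks. The equations hold for every $n$, for general $\Omega$-background and to all orders, with explicit polynomial coefficients. They follow from a formula for the blocks in terms of Gaussian and Laguerre averages, together with an extension of Hirota's bilinear identity to arbitrary central charge. At vanishing Liouville charge, the same identity shows that Fourier transforms of the blocks are formal isomonodromic tau functions. For the rank-three block this gives Painlevé II. We also prove invariance under $(\epsilon_1,\epsilon_2)\to(-\epsilon_1,-\epsilon_2)$ at every rank, with the parameter identification conjectured by Nishinaka and Uetoko, and the all-order Weyl invariance of the $(A_1,A_3)$ and $(A_1,D_4)$ expansions.

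## 1 Introduction

Argyres-Douglas (AD) theories [1] are four-dimensional $\mathcal N=2$ superconformal theories with no $\mathcal N=2$ Lagrangian, so instanton counting does not apply to them directly. The AGT correspondence [2] and its extension [3, 4] identify their partition functions with irregular conformal blocks, and Gaiotto and Teschner [4] proposed a recursion for the required irregular states. Nishinaka and Uetoko [5] solved its first few orders for the $(A_1,D_4)$ and $(A_1,A_3)$ theories. To those orders, they found agreement with the Painlevé IV and II expansions of [6] at Liouville charge $Q=0$, invariance under the flavor Weyl group, and invariance under $Q\to-Q$. They also conjectured a dictionary between 4d and 2d parameters for all ranks.

Several all-order results have appeared since. Nagoya [7] proved existence and uniqueness of irregular states of every rank, and Nagoya and Nakagawa [8] proved the Painlevé IV and V expansions. Cheng, Haghighat and Senghaas [9] identified the blocks of rank $2$ and $\frac32$ with $\beta$-ensembles. They also related the $(A_1,A_2)$, $(A_1,A_3)$ and $(A_1,D_4)$ blocks to the holomorphic anomaly equation. The complete Painlevé II expansion is still described as conjectural in [10]. For general $Q$, bilinear equations of $\mathbb C^2/\mathbb Z_2$ type were studied in the Painlevé cases [11, 12]. The derivation in [12] leaves the coefficients of the sums over blocks undetermined.

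A basic exact property of Lagrangian partition functions is the blowup equation of Nakajima and Yoshioka [13], whose two-dimensional origin was explained in [14]. It has been studied at strong coupling for pure $SU(2)$ theory [15], and its Nekrasov-Shatashvili limit has been applied to AD theories [16]. To our knowledge, it has not been proved for any AD theory in a general $\Omega$-background.

In this paper, we prove such equations for the two infinite series $(A_1,A_{2n-3})$ and $(A_1,D_{2n})$, whose Coulomb branches have arbitrarily large dimension. First, we solve the Gaiotto-Teschner recursion at every rank. The use of screening charges and matrix models for this purpose is due to [4, 17]. Our formula extends the all-order identification of [9] to every integer rank.

Second, we establish a bilinear identity between blocks with two different central charges. It implies the blowup equation (4.2), which is our main result. At $Q=0$ it also yields isomonodromic tau functions for every $n$.

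Finally, we prove to all orders the symmetries observed in [5].

Throughout, we take the irregular block as the definition of the partition function. All statements are identities of formal series at generic parameters.

Sec. 2 recalls the irregular states and Sec. 3 evaluates the blocks. Sec. 4 derives the blowup equations and the tau functions, and Sec. 5 treats the symmetries. Sec. 6 lists open questions. The local computation behind the bilinear identity is in Appendix A.

## 2 AD theories and irregular states

In this section, we fix our definitions and describe generalized descendants by free fields. We set $\epsilon_1\epsilon_2=1$, so that $Q=\epsilon_1+\epsilon_2$ and the central charge is $1+6Q^2$.

### 2.1 Irregular states and partition functions

A rank-$n$ state with momentum $\alpha$ and couplings $c_1,\dots,c_n$ satisfies

$$L_k|I^{(n)}\rangle=(\Lambda_k+\mathcal L_k)|I^{(n)}\rangle\quad(k\ge0),\qquad \mathcal L_k=\sum_{\ell\ge1}\ell\,c_{\ell+k}\frac{\partial}{\partial c_\ell}.\tag{2.1}$$

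Here $c_\ell=0$ for $\ell>n$, $\Lambda_0=\alpha(Q-\alpha)$, and

$$\Lambda_k=-\sum_{\ell=1}^{k-1}c_\ell c_{k-\ell}+\big((k+1)Q-2\alpha\big)c_k\qquad(k\ge1).$$

The ansatz of [4] is

$$|I^{(n)}\rangle=f(c)\Big(|I^{(n-1)}\rangle+\sum_{k\ge1}c_n^k\,|I^{(n-1)}_k\rangle\Big).\tag{2.2}$$

The prefactor $f$ is a scalar. The $|I_k^{(n-1)}\rangle$ are generalized descendants, obtained from $|I^{(n-1)}\rangle$ by acting with $L_{<0}$ and derivatives in the couplings. Iterating (2.2) introduces a momentum $\beta_k$ at each rank $k$, with $\beta_n=\alpha$.

For $n\ge2$ we consider two cases:

- **Case A.** The $(A_1,A_{2n-3})$ partition function is $\langle0|I^{(n)}\rangle$. The condition $\langle0|L_1=0$ forces $\beta_1=Q$.
- **Case D.** The $(A_1,D_{2n})$ partition function is $\langle\Delta_{\beta_0}|I^{(n)}\rangle$, where $\Delta_\beta=\beta(Q-\beta)$.

### 2.2 Free field realization

Put $V(x)=\sum_{m=1}^nt_mx^m$ with $t_m=-2c_m/m$. Let $\mathcal F_n$ be the space of polynomials in $P_1,P_2,\dots$ with $c$-dependent coefficients, and set $P_0=Q-\alpha$. The Virasoro algebra acts by

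$$\sum_kL_kx^{k-2}=-:\!J^2\!:-\,QJ',\qquad J=\frac{V'}2+\sum_{m\ge0}\frac{P_m}{x^{m+1}}-\frac12\sum_{m\ge1}mx^{m-1}\frac{\partial}{\partial P_m}.\tag{2.3}$$

The derivative in $t_m$ acts as $\partial_{t_m}-P_m$, which commutes with the $L_k$. With these definitions the polynomial $1$ solves (2.1).

Assign $\deg P_m=m$. For $m\ge1$, up to operators of lower degree,

$$L_{n-m}=2c_nP_m+\cdots,\qquad L_{n+m}-\Lambda_{n+m}=-mc_n\frac{\partial}{\partial P_m}+\cdots.\tag{2.4}$$

The equations (2.1) with $k<n$ express all $c$-derivatives through $L_0,\dots,L_{n-1}$. Generalized descendants are therefore spanned by ordered monomials in the $L_k$ with $k<n$. By the first relation in (2.4), these monomials applied to $1$ form a basis of $\mathcal F_n$. We thus identify the generalized descendants of $|I^{(n)}\rangle$ with $\mathcal F_n$.

This gives a short proof of the uniqueness established in [7]: *given $|I^{(n-1)}\rangle$ and $\alpha$, a solution of the form (2.2) is unique up to a constant.* Indeed, rescale two solutions by scalar functions so that both equal $1$ at $P_{m\geq1}=0$. They still obey (2.1) for $k\ge n$. The lowest coefficient in $c_n$ of their difference is then killed by the second family of operators in (2.4), taken at rank $n-1$. It is therefore independent of the $P_m$, and hence zero. So the original solutions differ by a scalar function. This function is killed by $\mathcal L_0,\dots,\mathcal L_{n-1}$, and is constant.

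## 3 Partition functions at arbitrary rank

In this section, we express the blocks through Gaussian and Laguerre averages. We restore general $\epsilon_1,\epsilon_2$ and write

$$\epsilon=\epsilon_1+\epsilon_2,\qquad h=\epsilon_1\epsilon_2,\qquad\Delta(a)=a(\epsilon-a)/h .$$

### 3.1 Gaussian and Laguerre averages

Set $\sigma(x)=1$ and $U=V$ in case A. Set $\sigma(x)=x$ and $U=V+2\mu\log x$ in case D. We assume that $\sigma V'$ has simple zeros. These are the zeros $z_1,\dots,z_{n-1}$ of $V'$, together with $z_0=0$ in case D. Their number is

$$d=n-1\ \ \text{(case A)},\qquad d=n\ \ \text{(case D)}.$$

Put $g_i=V''(z_i)$ for $i\ge1$ and $g_0=V'(0)$. In case A, we omit $\mu$ and everything attached to $z_0$.

Consider the Coulomb gas

$$\int\prod_jdx_j\,e^{-U(x_j)/\epsilon_2}\prod_{j<l}(x_j-x_l)^{-2\epsilon_1/\epsilon_2}\tag{3.1}$$

with a cluster of $N_i$ particles near each $z_i$. Write $P[\varphi]=\epsilon_1\sum_j\varphi(x_j)$ and $P_m=P[x^m]$. The $i$-th cluster contributes $P^{[i]}$ to $P$ and has charge $a_i=N_i\epsilon_1$. Integration by parts along a vector field $\xi(x)\partial_x$ shows that

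$$\mathbb L_\xi f=h\,\delta_\xi f+\Big(\epsilon P[\xi']-P\otimes P\Big[\frac{\xi(x)-\xi(x')}{x-x'}\Big]-P[\xi U']\Big)f\tag{3.2}$$

has zero average. Here $\delta_\xi$ is the derivation defined by $\delta_\xi P[\varphi]=P[\xi\varphi']$.

Let $\langle\cdot\rangle_i$ be the normalized average for a single cluster in the potential

$$U_i=\tfrac12g_i(x-z_i)^2\quad(i\ge1),\qquad U_0=g_0x+2\mu\log x .$$

Take $\xi=(x-z_i)^m$ in (3.2), with $m\ge0$ for $i\ge1$ and $m\ge1$ for $i=0$. The term proportional to $g_i$ has the highest degree. Hence (3.2) recursively determines the average of every polynomial in the moments $P^{[i]}[(x-z_i)^m]$. The answers are polynomial in $a_i,\mu,\epsilon,h$ and $g_i^{-1}$, and so define $\langle\cdot\rangle_i$ for all complex $a_i$.

Put $R_i=U-U(z_i)-U_i$ for $i\geq1$, $R_0=U-U_0$, and $a_0'=a_0+2\mu-\epsilon$. Using the product of the single-cluster averages, we define

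$$\langle\!\langle f\rangle\!\rangle_a=Z_{\rm cl}\Big\langle f\exp\Big(-\frac1h\sum_iP^{[i]}[R_i]-\frac2h\sum_{i<j}P^{[i]}\!\otimes P^{[j]}\Big[\log\frac{x'-x}{z_j-z_i}\Big]\Big)\Big\rangle,\tag{3.3}$$

$$Z_{\rm cl}=g_0^{\,a_0a_0'/h}\prod_{i\ge1}e^{-a_iU(z_i)/h}g_i^{-\Delta(a_i)/2}\prod_{i<j}(z_j-z_i)^{-2a_ia_j/h}.\tag{3.4}$$

All functions in (3.3) are Taylor expanded about the $z_i$. Under $V\to V/\lambda^2$, the $m$-th moment scales as $\lambda^m$ for $i\ge1$ and as $\lambda^{2m}$ for $i=0$. Every term in the exponent then has positive order in $\lambda$, and odd orders average to zero. Therefore

$$Z^{\epsilon_1,\epsilon_2}(a,\mu;t)\equiv\langle\!\langle1\rangle\!\rangle_a=Z_{\rm cl}\,\mathcal Z,\qquad\mathcal Z=1+\sum_{j\ge1}\mathcal Z_j,\tag{3.5}$$

where $\mathcal Z_j$ has degree $-j$ in $V$. Each $\mathcal Z_j$ is rational in $z_i,t_n$ and polynomial in $a_i,\mu,\epsilon,h^{\pm1}$.

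By construction, (3.3) is symmetric in $\epsilon_1,\epsilon_2$. The series $\mathcal Z$ is unchanged by rescaling $x$, by translating $x$ in case A, and by a common rescaling of $V,a,\mu,\epsilon_1,\epsilon_2$.

We will repeatedly use the following *polynomial continuation*. Suppose that $a_i=N_i\epsilon_1$, that $\epsilon_1/\epsilon_2<0$, and that $\mathrm{Re}(\mu/\epsilon_2)$ is sufficiently negative. Then (3.3) is the Laplace expansion of (3.1) up to a $t$-independent factor, and each of its terms is a convergent integral. We may then integrate by parts, differentiate in $t$, and re-expand about a displaced saddle point. Such parameter values are Zariski dense, so the resulting identities between coefficients hold in general. For example,

$$\langle\!\langle\mathbb L_\xi f\rangle\!\rangle=0\quad(\xi\in\sigma\,\mathbb C[x]),\qquad h\,\partial_{t_m}\langle\!\langle f\rangle\!\rangle=-\langle\!\langle P_mf\rangle\!\rangle .\tag{3.6}$$

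### 3.2 Irregular conformal block

We now show the following. *Set $h=1$ and*

$$\mu=Q-\beta_0,\qquad a_k=\beta_k-\beta_{k+1}.\tag{3.7}$$

*Up to a constant, the block defined by (2.2) is the expansion of (3.5) successively in $c_n,c_{n-1},\dots,c_2$, with the zeros labeled so that $z_k\simeq-c_k/c_{k+1}$.*

We use induction on $n$. At rank one, both sides are constant in case A. In case D, the $L_0$ equation gives $c_1^{\Delta_{\beta_0}-\Delta_{\beta_1}}=c_1^{a_0a_0'}$, which agrees with (3.4).

Assume the statement at rank $n-1$. Then the pairing of the bra with any $f\in\mathcal F_{n-1}$ is $\langle\!\langle f\rangle\!\rangle$. Indeed, for $m\geq1$ the operator $L_{-m}$ in (2.3) is $\mathbb L_{x^{m+1}}$, once $\mu$ is included in $P_0$. By (3.6), both functionals vanish on the image of $L_{<0}$ and commute with the $c$-derivatives. These operators generate $\mathcal F_{n-1}$ from $1$.

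Let $z_*=z_{n-1}$ be the zero of $V'$ that diverges as $c_n\to0$. Place a Gaussian cluster $P^*$ of charge $a_*=\beta_{n-1}-\alpha$ there. With $g_*=V''(z_*)$ and $R_*=V-V(z_*)-\frac12g_*(x-z_*)^2$, define

$$\Omega=e^{-t_nP_n-a_*V(z_*)}g_*^{-\Delta(a_*)/2}\Big\langle\exp\Big(-P^*[R_*]-2P_0P^*[\log x]+2\sum_{m\ge1}\frac{P_mP^*[x^{-m}]}m\Big)\Big\rangle_{*},$$

where $P_0=Q-\beta_{n-1}$.

For $a_*=N\epsilon_1$, this is the formal integral of $N$ screening currents acting on $e^{-t_nP_n}$. The latter vector, taken in the Fock space of momentum $\alpha$, solves the rank-$n$ equations. Screening currents commute with the $c$-derivatives, and commute with $L_k$ up to total derivatives. Hence $\Omega$ solves (2.1). By polynomial continuation it does so for every $a_*$.

Next, $z_*^{-1}=O(c_n)$, and the relative fluctuation $(x-z_*)/z_*$ has variance of order $(g_*z_*^2)^{-1}=O(c_n^{n-1})$. The ratios $z_*^mV^{(m)}(z_*)/(g_*z_*^2)$ are regular at $c_n=0$. Thus $\Omega$ is a scalar times a series $1+O(c_n)$ in $\mathcal F_{n-1}[[c_n]]$. By uniqueness, $\Omega$ is proportional to $|I^{(n)}\rangle$.

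Finally, $\langle\!\langle\Omega\rangle\!\rangle$ is the rank-$n$ expression (3.3), with $t_nP_n$ treated as a perturbation in the old clusters. By (3.6), this is the expansion of (3.5) in $c_n$. The induction is complete.

From now on we normalize the partition functions by (3.5).

### 3.3 The $(A_1,A_3)$ and $(A_1,D_4)$ theories

For $(A_1,A_3)$, put $s=g_1(z_1-z_2)^2$. The recursion (3.2) gives

$$\mathcal Z_1=\frac{a_1-a_2}{6hs}\Big(4(a_1+a_2)^2-34a_1a_2-9\epsilon(a_1+a_2)+5\epsilon^2-h\Big).\tag{3.8}$$

For $(A_1,D_4)$, put $s=g_1z_1^2$ and $(\omega_1,\omega_2,\omega_3)=(a_0+\frac\epsilon2,\ a_0'+\frac\epsilon2,\ -a_1-\frac\epsilon2)$. Then

$$\mathcal Z_1=-\frac{1}{2hs}\Big(\prod_{i<j}(\omega_i+\omega_j)+4\omega_1\omega_2\omega_3+\epsilon^2(\omega_1+\omega_2+\omega_3)\Big).\tag{3.9}$$

Under (3.7), both reproduce the first coefficients found in [5]. At rank three, the powers of $c_2,c_3$ in (3.4) differ from the exponents printed in [5] by a power of $s$. At $Q=0$ and fixed $c_3$, ours give $s^{\theta^2/12-\nu^2}$ in the variables of [5], as Painlevé II requires [10].

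Theorem 7.4 of [9] states that the normalized two-cut cubic ensemble equals the normalized block with one rank-$\frac32$ and one regular puncture. Combined with Sec. 3.2, it shows that the two Liouville descriptions of $(A_1,A_3)$ agree to all orders.

## 4 Blowup equations

In this section, we prove our main result. For $k\in\mathbb Z$, define

$$\ell_k(a)=\begin{cases}\displaystyle\prod_{i,j\ge1,\ i+j\le k}(-a-i\epsilon_1-j\epsilon_2)&(k\ge0),\\[3mm]\displaystyle\prod_{i,j\ge0,\ i+j<-k}(-a+i\epsilon_1+j\epsilon_2)&(k<0).\end{cases}\tag{4.1}$$

For $k\in\mathbb Z^d$, put $|k|=\sum_ik_i$ and $w_k=\ell_{k_0}(a_0')\prod_i\ell_{k_i}(a_i)$. Introduce variables $\bar t_1,\dots,\bar t_d$ with $\deg\bar t_m=m$. We write $O(\bar t^{\,j})$ for terms of weighted degree at least $j$.

*For every $n\ge2$, in both cases A and D, and for all nonzero $\epsilon_1\ne\epsilon_2$,*

$$\boxed{\begin{aligned}\sum_{|k|=0}w_k\,&Z^{\epsilon_1,\epsilon_2-\epsilon_1}\Big(a+k\epsilon_1,\mu-\frac{\epsilon_1}2;t+\epsilon_1\bar t\Big)\,Z^{\epsilon_1-\epsilon_2,\epsilon_2}\Big(a+k\epsilon_2,\mu-\frac{\epsilon_2}2;t+\epsilon_2\bar t\Big)\\&=Z^{\epsilon_1,\epsilon_2}(a,\mu;t)+O(\bar t^{\,d+1}).\end{aligned}}\tag{4.2}$$

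*The same sum over $|k|=K$, with $1\le K\le d/2$, is $O(\bar t^{\,d+1-2K})$.*

These sums are well defined. At $\bar t=0$, the product of the two prefactors (3.4), divided by $Z_{\rm cl}$ for $(\epsilon_1,\epsilon_2)$, is

$$\prod_{i\ge1}g_i^{-k_i(k_i+1)/2}\prod_{i<j}(z_j-z_i)^{2k_ik_j}\times\Big[g_0^{-k_0^2}\prod_{i\ge1}z_i^{-k_i}\Big],\tag{4.3}$$

where the bracket occurs only in case D. Thus finitely many $k$ contribute at each order in $\lambda$. When $|k|=0$, only $k=0$ contributes at leading order.

Our proof pairs degenerate fields of the two factors, an idea suggested by [14] and, at $Q=0$, by [18]. It then passes through a blowup equation with a surface defect, of the kind introduced for Lagrangian theories in [19].

### 4.1 Degenerate fields

Call the two $\Omega$-background parameters $(u,v)$, and put $\gamma=u/v$. We regard the particles as having charge $u$. For a polynomial $f$ in the $P_m$, define

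$$X_+(f)=\big\langle\!\big\langle f\,e^{P[\log(y-x)]/v}\big\rangle\!\big\rangle_a,\tag{4.4}$$

$$X_-(f)=\Big\langle\!\!\Big\langle\int_0d\zeta\,\zeta^\gamma f\big(P_m+u(y+\zeta)^m\big)\,e^{(P[\log(y-x)]-2P[\log(y+\zeta-x)]-U(y+\zeta))/v}\Big\rangle\!\!\Big\rangle_a .\tag{4.5}$$

Both insert $\prod_j(y-x_j)^\gamma$ into the Coulomb gas. In $X_-$ there is one extra particle at $y+\zeta$, whose contour ends at $y$. Its integral is defined by expanding in $\zeta$ and using the rule

$$\int_0d\zeta\,\zeta^{\gamma+j}e^{-V'(y)\zeta/v}\equiv(\gamma+1)_j\,v^j\,V'(y)^{-\gamma-1-j}.\tag{4.6}$$

This is Euler's integral with a constant removed, so it annihilates total derivatives. It follows that

$$X_+=Z_{\rm cl}\prod_i(y-z_i)^{a_i/v}\,\mathcal X_+,\qquad X_-=Z_{\rm cl}\,\frac{e^{-U(y)/v}}{V'(y)^{\gamma+1}}\prod_i(y-z_i)^{-a_i/v}\,\mathcal X_- .\tag{4.7}$$

Here $\mathcal X_\pm$ are series in $\lambda^2$ whose coefficients are rational in $y$, with finite poles only at the $z_i$. For $f=1$ these coefficients are bounded at infinity.

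Define polynomials $q_m(y)$, of degree exactly $d-1-m$, by

$$\frac{\sigma(y)V'(y)-\sigma(x)V'(x)}{y-x}=\sum_{m=0}^{d-1}q_m(y)x^m .$$

Both $X_\pm$ obey the usual null-vector equation of the Coulomb gas (see e.g. [20]):

$$\Big(v^2\sigma\partial_y^2+(v\sigma U'-uv\,\sigma')\partial_y\Big)X_\pm(1)=\sum_{m=0}^{d-1}q_m(y)X_\pm(P_m).\tag{4.8}$$

Here $P_0$ is the total charge of the particles, including the extra one. To verify (4.8), integrate by parts along $\sigma(x)(y-x)^{-1}\partial_x$ in every particle and use

$$\sum_{j\ne l}\frac1{(y-x_j)(x_j-x_l)}=\sum_{j<l}\frac1{(y-x_j)(y-x_l)} .$$

### 4.2 Bilinear identity

Fix an integer $r\ge1$. Take two copies of the system with the same $V$ and with backgrounds

$$(u_1,v_1)=(u,v),\qquad(u_2,v_2)=(u+rv,-v).$$

In case D, require $\mu^{(2)}=\mu^{(1)}+(r-2)v/2$. For $k\in\mathbb Z^d$, give the two copies the charges $a^{(1)}(k)=a^{(1)}+ku_1$ and $a^{(2)}(k)=a^{(2)}+ku_2$. We assume that

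$$p(k)\equiv\frac{a^{(2)}(k)-a^{(1)}(k)}v\in\mathbb Z^d .$$

Let $w_k$ be weights satisfying

$$\frac{w_k}{w_{k-e_i}}=\prod_{j=1}^{p_i(k)-1}\big(-a_i^{(1)}(k)-jv\big),\tag{4.9}$$

where $e_i$ is a unit vector. For $i=0$, the right side is multiplied by the same product with $a_0'$ in place of $a_0$. We use the convention $\prod_{j=1}^{m}=1/\prod_{j=m+1}^0$ for $m<0$.

For a polynomial $f$ in the moments of both copies, define

$$\Gamma^K_\pm(f)=\sum_{|k|=K}w_k\,\big(X_\pm^{(1)}\otimes X_\pm^{(2)}\big)(f).$$

The power of $\lambda$ in the summand grows like $r(2k_0^2+\sum_{i\ge1}k_i^2)$, so each order is a finite sum. The bilinear identity is the following.

*At each order in $\lambda$,*

$$\Gamma_+^K(f)-\Gamma_-^{K-1}(f)\ \text{ is a polynomial in }y.\tag{4.10}$$

*This remains true if $\sigma\partial_y$ is applied to $X^{(2)}_\pm$ in both sums.*

To prove it, note that the $y$-dependent prefactors in (4.7) multiply to

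$$\prod_i(y-z_i)^{-p_i}\quad\text{in }\Gamma_+,\qquad(\sigma V')^{r-2}\prod_i(y-z_i)^{p_i}\quad\text{in }\Gamma_- .\tag{4.11}$$

Both sums are therefore rational in $y$ at each order, with finite poles only at the $z_i$. In Appendix A we show that the polar part at $z_i$ of the $k$-th term of $\Gamma_+$ equals that of the $(k-e_i)$-th term of $\Gamma_-$. Summing over $k$ removes the pole at each $z_i$, which proves (4.10).

### 4.3 Derivation of the blowup equations

Take $r=1$, $u=\epsilon_1$ and $v=\epsilon_2-\epsilon_1$, with $a^{(1)}=a^{(2)}=a$ and $\mu^{(1)}=\mu-\epsilon_1/2$. Then $\mu^{(2)}=\mu-\epsilon_2/2$ and $p(k)=k$, and the weights built from (4.1) solve (4.9). Write $\{f\}_K$ for the sum in (4.2) over $|k|=K$, at $\bar t=0$ and with $f$ inserted.

#### 4.3.1 Dependence on $\bar t$

By (3.6), the derivative in $\bar t_m$ inserts

$$D_m=\big(P_m^{(2)}-P_m^{(1)}\big)/v .$$

Define $S_j$ by $\exp\sum_{m\ge1}D_my^{-m}/m=\sum_jS_jy^{-j}$. Expanding (4.4) at infinity gives

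$$\Gamma_+^K(f)=\sum_{j\ge0}\{fS_j\}_K\,y^{-K-j}.$$

Say that $f$ has *order* $l$ if adding one particle to each copy turns $f$ into a polynomial of degree at most $l$ in their positions. For such $f$, (4.11) gives $\Gamma_-^{K-1}(f)=O(y^{K-1-d+l})$. Hence (4.10) implies

$$\{fS_j\}_K=0\qquad\text{if }\ K+j\ge1\ \text{ and }\ j+l\le d-2K.\tag{4.12}$$

A polynomial in the $D_m$ of weighted degree $l$ has order $l$. The $S_j$ generate the same graded ring as the $D_m$. Therefore (4.12) shows that the sum with $K=0$ has no terms of degree $1,\dots,d$ in $\bar t$. It also proves the vanishing statement for $K\ge1$.

#### 4.3.2 The constant term

It remains to show that $\{1\}_0=Z^{\epsilon_1,\epsilon_2}$. Introduce the defect $\chi=e^{P[\log(z-x)]/\epsilon_1}$, and compare

$$\Psi(z)=\langle\!\langle\chi\rangle\!\rangle\ \text{ in the background }(\epsilon_1,\epsilon_2),\qquad\widehat\Psi(z)=\{\chi^{(1)}\}_0 .$$

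By (4.8) with $(u,v)=(\epsilon_2,\epsilon_1)$, and by (3.6),

$$\Big(\epsilon_1^2\sigma\partial_z^2+(\epsilon_1\sigma U'-h\sigma')\partial_z-q_0\sum_ia_i+h\sum_{m=1}^{d-1}q_m\partial_{t_m}\Big)\Psi=0.\tag{4.13}$$

We claim that $\widehat\Psi$ obeys the same equation. Expand $\chi^{(1)}$ at large $z$ and remove the overall power of $z$. Adding a particle of charge $\epsilon_1$ at $x$ multiplies this series by $1-x/z$, so its coefficients have order one. Thus (4.12) gives

$$\{D_m\chi^{(1)}\}_0=0\qquad(1\le m\le d-1).$$

For these $m$, (3.6) now yields

$$-h\,\partial_{t_m}\widehat\Psi=\big\{(P_m^{(1)}-\epsilon_1D_m)\chi^{(1)}\big\}_0=\big\{P_m^{(1)}\chi^{(1)}\big\}_0 .$$

Apply (4.8) to the first copy, with its parameters ordered as $(\epsilon_2-\epsilon_1,\epsilon_1)$. The $z$-derivative terms coincide with those of (4.13). This is immediate in case A, and in case D it follows from

$$2\epsilon_1\mu^{(1)}-\epsilon_1(\epsilon_2-\epsilon_1)=2\epsilon_1\mu-h .$$

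The total charge is $\sum_ia_i$, since $|k|=0$. Multiplying by the second copy and summing over $k$ proves the claim.

By (4.3) and (4.7), $\rho=\widehat\Psi/\Psi$ is a series $1+\sum_{j\geq1}\rho_j$, with $\rho_j$ rational in $z$ and of degree $-j$ in $V$. It satisfies

$$\epsilon_1^2\sigma\Big(\rho''+2\frac{\Psi'}\Psi\rho'\Big)+(\epsilon_1\sigma U'-h\sigma')\rho'+h\sum_{m=1}^{d-1}q_m\partial_{t_m}\rho=0 .$$

Suppose that $\rho_j$ is the first nonzero correction. The two leading orders of this equation are

$$\rho_j'=0,\qquad\rho_{j+1}'=-\frac{\epsilon_2\sum_mq_m(z)\,\partial_{t_m}\rho_j}{\sigma(z)V'(z)} .$$

The derivative of a rational function has no residues. The numerator on the right has degree less than $d$, while the denominator has $d$ simple zeros. So the numerator vanishes. Since the $q_m$ have distinct degrees, $\rho_j$ is independent of $t_1,\dots,t_{d-1}$.

Setting $z=\infty$ shows that $\rho_j$ is a coefficient of $\{1\}_0/Z^{\epsilon_1,\epsilon_2}$. This ratio is invariant under rescalings of $x$, and under translations in case A, because the series $\mathcal Z$ and the factor (4.3) with $|k|=0$ are. These invariances remove the dependence on the remaining couplings, namely $t_n$ and, in case A, $t_{n-1}$. Thus $\rho_j$ is a constant of negative degree, and must vanish. Hence $\widehat\Psi=\Psi$, and the limit $z\to\infty$ completes the proof of (4.2).

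As an illustration, consider order $1/s$ for $(A_1,A_3)$. By (3.8), the $k=0$ term exceeds the right side of (4.2) by $-(a_1-a_2)/s$, in units of $Z_{\rm cl}$. The terms $k=(1,-1)$ and $(-1,1)$ supply $-a_2/s$ and $a_1/s$, which cancel it. For $(A_1,D_4)$, (3.9) gives an excess $-a_1/s$, canceled by $(k_0,k_1)=(1,-1)$.

### 4.4 Isomonodromic tau functions

Let us turn to $Q=0$, rescaled so that $(\epsilon_1,\epsilon_2)=(1,-1)$. With $G$ the Barnes function, define

$$\tau_K=\sum_{j\in\mathbb Z^d,\ |j|=K}e^{\eta\cdot j}\,C_{j_0}(a_0')\prod_iC_{j_i}(a_i)\;Z^{1,-1}(a+j,\mu;t),\tag{4.14}$$

where $C_j(a)=(-1)^{j(j-1)/2}G(1+a+j)/G(1+a)$. We combine $e^{\eta\cdot j}$ with the part of $Z_{\rm cl}(a+j)$ whose logarithm is linear in $j$, and treat the result as a monomial in $d$ formal variables. Then $\tau_0/Z_{\rm cl}(a)=1+O(\lambda)$ is an invertible series.

*The series $\tau_0$ is the Jimbo-Miwa-Ueno tau function of a traceless $2\times2$ system with a singularity of Poincaré rank $n$ at infinity. In case D the system also has a Fuchsian point at the origin, with exponents $\pm\mu$.*

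For convergent matrix integrals such a statement is due to [21], and for Fourier sums built from topological recursion see [22]. Here it concerns the irregular blocks with arbitrary momenta.

Take $r=2$ and $(u,v)=(1,-1)$, with charges $a+j$ and $a+j'$. The products $C_jC_{j'}$ solve (4.9). Since $\gamma=-1$ in both copies, the rule (4.6) sets $\zeta=0$. Write $[y]$ for the shift of each $t_m$ by $y^{-m}/m$; shifts with $m>n$ are defined by inserting $P_m$. Summing (4.10) over $j+j'$, we find that

$$\begin{aligned}&y^{K'-K}\,\tau_K(t+[y])\,\tau_{K'}(t'-[y])\\&\qquad-y^{K-K'-2}\,e^{\sum_m(t_m-t'_m)y^m}\,\tau_{K-1}(t-[y])\,\tau_{K'+1}(t'+[y])\end{aligned}\tag{4.15}$$

contains no negative powers of $y$. Now put

$$\widehat Y=\frac1{\tau_0(t)}\begin{pmatrix}\tau_0(t-[y])&y^{-1}\tau_1(t+[y])\\y^{-1}\tau_{-1}(t-[y])&\tau_0(t+[y])\end{pmatrix},\qquad Y=\widehat Y\,e^{(U/2+\sum_ia_i\log y)\,\sigma_3},$$

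with $\sigma_3=\mathrm{diag}(1,-1)$. Up to a common factor with no negative powers of $y$, the entries of $Y(t')\,\mathrm{adj}\,Y(t)$ are instances of (4.15). Hence $\det Y=1$, and $\partial_{t_m}Y\,Y^{-1}$ is polynomial in $y$. The version of (4.10) with $\sigma\partial_y$ shows that $\mathcal A=\sigma\partial_yY\,Y^{-1}$ is a polynomial of degree $d$. These are the equations of isomonodromic deformation. In case D, (4.8) gives $\big((y\partial_y)^2Y\big)Y^{-1}=\mu^2+O(y)$, so $\mathcal A(0)^2=\mu^2$.

To identify the tau function, take $K=K'=0$ and replace $(t,t')$ by $(t-[y_1],t+[y_2])$. The exponential in (4.15) becomes $(1-y/y_1)(1-y/y_2)$. Then (4.15) has no positive powers of $y$ either, and is constant. Equating its values at $y=\infty$ and $y=y_1$ gives

$$\big(\widehat Y(y_2)^{-1}\widehat Y(y_1)\big)_{11}=\tau_0(t-[y_1]+[y_2])/\tau_0(t).$$

Differentiating in $y_1$ at $y_1=y_2$, we obtain

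$$d\log\tau_0=-\operatorname*{Res}_{y=\infty}\mathrm{tr}\Big(\widehat Y^{-1}\partial_y\widehat Y\,\frac{\sigma_3}2\,dV\Big),$$

which is the definition of the tau function in [23].

Case A with $n=3$ and case D with $n=2$ are the Jimbo-Miwa systems for Painlevé II and IV [23]. The relation between the rank-three block and Painlevé II, suggested in [5], therefore holds to all orders.

## 5 Symmetries of the partition functions

In this section, we prove the symmetries that were checked to finite order in [5].

### 5.1 Dictionary between 4d and 2d parameters

We return to $h=1$. The dictionary conjectured in [5] is

$$\beta_k=m_k+\frac{k+1}2Q.\tag{5.1}$$

Fixing the $m_k$ is the same as fixing

$$M_i=a_i+\tfrac Q2=m_i-m_{i+1},\qquad M_0'=a_0'+\tfrac Q2=-m_0-m_1 .$$

*For every $n$, the series $\mathcal Z$ is invariant under $Q\to-Q$ at fixed $m_k$.*

Under (5.1), the part of $\Lambda_k$ that is odd in $Q$ is $(k-n)Qc_k$ for $k\ge1$, and $-nm_nQ$ for $k=0$. These terms can be removed by the scalar factor

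$$G_n=c_n^{m_nQ}\exp\Big(\frac Q2\sum_{i\ge1}V(z_i)\Big).$$

Indeed, for $k\geq 1$, the equation $V'(z_i)=0$ and Newton's identities give

$$\frac12\mathcal L_k\sum_{i\geq1}V(z_i)=\sum_{i\geq1}\sum_{\ell=1}^{k}c_\ell z_i^{\ell-k}=(n-k)c_k,$$

while $\mathcal L_0\log G_n=nm_nQ$. So $G_n^{-1}|I^{(n)}\rangle$ obeys equations that are even in $Q$. The central charge and $\Delta_{\beta_0}$ are even as well. Applying the uniqueness of Sec. 2.2 rank by rank, we find that $Z/G_n$ is even up to a constant.

The same holds for $Z_{\rm cl}/G_n$. The $Q$-odd parts of the exponents in (3.4) contribute

$$e^{\frac Q2\sum_{i\geq1}V(z_i)}\Big(\frac{g_0}{\prod_{i\ge1}z_i}\Big)^{m_1Q}\prod_{i\ge1}\Big(\frac1{g_i}\prod_{j\ge1,\,j\ne i}(z_i-z_j)\Big)^{M_iQ},$$

with $m_1=0$ in case A. This is proportional to $G_n$, because $\sum_{i\ge1}M_i=m_1-m_n$. Since $\mathcal Z$ starts with $1$, it is even in $Q$.

Combining this with the common rescaling by $-1$, we obtain, at fixed $\epsilon_1,\epsilon_2$,

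$$\mathcal Z(-M;-V)=\mathcal Z(M;V).\tag{5.2}$$

### 5.2 Weyl group of the flavor symmetry

#### 5.2.1 $(A_1,A_3)$ theory

Here $\mathcal Z$ depends on $V$ only through $s$. Relabeling the two clusters exchanges $M_1$ with $M_2$ and reverses $s$. Together with (5.2), this gives

$$\mathcal Z(M_1,M_2;s)=\mathcal Z(-M_2,-M_1;s).$$

In the variables of [5], $M_1=-i(\nu+\theta/2)$ and $M_2=i(\nu-\theta/2)$. The symmetry is thus the Weyl reflection $\theta\to-\theta$ of the flavor $SU(2)$.

#### 5.2.2 $(A_1,D_4)$ theory

In the variables of [5], $\omega_j=i(\nu+\frac23X_j)$, where the Weyl group of $SU(3)$ permutes the mass combinations $X_j$. We show that *$\mathcal Z$ is symmetric in $\omega_1,\omega_2,\omega_3$.* The exchange $\omega_1\leftrightarrow\omega_2$ is $\beta_0\to Q-\beta_0$, which preserves both the block and $Z_{\rm cl}$.

For the other generator, take $V=tx+x^2/2$, $a_0=N\epsilon_1$ and $a_1=N'\epsilon_1$ with non-negative integers $N,N'$. Put $L=N+N'$. Then $\chi=\prod_j(z-x_j)$, and so $\Psi=\sum_{j=0}^L\psi_jz^{L-j}$. From (3.1),

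$$\psi_0=Z(a,\mu;t),\qquad\psi_L\propto Z(a,\mu-\epsilon_2/2;t).$$

Equation (4.13) becomes the tridiagonal system

$$\epsilon_2\,\partial_t\psi_j=jt\,\psi_j+(j+1)\psi_{j+1}-(L-j+1)\big((L-j)\epsilon_1+2\mu-\epsilon_2\big)\psi_{j-1}.\tag{5.3}$$

Its leading matrix has distinct eigenvalues. A formal solution with exponential factor $e^{N't^2/2\epsilon_2}$ is therefore unique up to scale.

Now consider $\varphi_j(t)=e^{Lt^2/2\epsilon_2}\psi_{L-j}(it)$. It obeys a tridiagonal system with the same diagonal. The products of opposite off-diagonal entries are those of (5.3) with $\mu$ replaced by $\tilde\mu$, where

$$2\tilde\mu-\epsilon_2=-(L-1)\epsilon_1-2\mu+\epsilon_2 .$$

The two systems are thus related by constant rescalings of the components. Since $\varphi$ has the exponential factor $e^{Nt^2/2\epsilon_2}$, it is the solution with $N$ and $N'$ exchanged. Comparing the last components gives

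$$\mathcal Z(\omega_1,\omega_2,\omega_3;-s)=\mathcal Z(-\omega_3,-\omega_2,-\omega_1;s).$$

This extends to all charges by polynomial continuation. By (5.2), it is the invariance under $\omega_1\leftrightarrow\omega_3$.

## 6 Conclusions and discussions

We have solved the Gaiotto-Teschner recursion at every integer rank and proved the blowup equations (4.2) for the resulting AD partition functions. The weights contain one hypermultiplet factor for each Gaussian cluster and two for the Laguerre cluster. This agrees with the interpretation of $M_i$ and $M_0'$ as masses of light hypermultiplets, and so supports the dictionary (5.1). The underlying bilinear identity also gives isomonodromic tau functions at $Q=0$.

Three questions remain open. We have not addressed the Borel summability of these series. Half-integer ranks would need an additional local model at the branch point of the Seiberg-Witten curve. Lastly, (4.10) with $r=2$ and general $Q$ gives bilinear equations with explicit weights at every rank. We expect them to contain the quantum Painlevé II and IV equations of [11], but have not carried out that comparison.

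## Appendix A. Cancellation of poles

In this appendix, we prove the equality of polar parts used in Sec. 4.2.

### A.1 Single cluster

Consider one Gaussian or Laguerre cluster at the origin, with coupling $g$. Define $X^{\rm loc}_\pm$ by (4.4)–(4.6), using the single-cluster potential and normalized average. We give the cluster charge $a$ in $X_+^{\rm loc}$ and $a-u$ in $X_-^{\rm loc}$, so that both have total charge $a$. Set $\vartheta=\partial_y$ in the Gaussian case and $\vartheta=y\partial_y$ in the Laguerre case.

Integration by parts in all particles gives, for either sign,

$$X^{\rm loc}_\pm(\mathbb L_\xi F)+u\,X^{\rm loc}_\pm\Big(P\Big[\frac{\xi(y)-\xi(x)}{y-x}\Big]F\Big)=uv\,\xi(y)\,\partial_yX^{\rm loc}_\pm(F).$$

As in Sec. 3.1, the term proportional to $g$ has the highest degree. Induction on the degree shows that

$$X^{\rm loc}_\pm(F)=\mathcal D_F\,X^{\rm loc}_\pm(1),\tag{A.1}$$

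with the *same* operator $\mathcal D_F\in\mathbb C[y,\vartheta]$ for both signs.

Put $\kappa=g/v$, $\nu=a/v$ and $b=(2\mu-u)/v$. By (4.8) and the leading behavior of (4.4) and (4.5),

$$X^{\rm loc}_+(1)=A_\nu,\qquad X^{\rm loc}_-(1)=g^{-\gamma-1}B_\nu,\tag{A.2}$$

where $A_\nu,B_\nu$ are the formal solutions at infinity specified below.

| | Gaussian | Laguerre |
|---|---|---|
| equation | $X''+\kappa yX'=\kappa\nu X$ | $yX''+(\kappa y+b)X'=\kappa\nu X$ |
| leading term of $A_\nu$ | $y^\nu$ | $y^\nu$ |
| leading term of $B_\nu$ | $e^{-\kappa y^2/2}y^{-\nu-1}$ | $e^{-\kappa y}y^{-\nu-b}$ |
| $E$ | $e^{\kappa y^2/2}$ | $e^{\kappa y}y^{b-1}$ |
| $\mathcal R_+$ | $\vartheta+\kappa y$ | $\vartheta+\kappa y+\nu+b$ |
| $\mathcal R_-$ | $\vartheta$ | $\vartheta-\nu-1$ |
| $\pi_\nu$ | $-(\nu+1)/\kappa$ | $(\nu+1)(\nu+b)/\kappa^2$ |

### A.2 Wronskian identity

The Wronskian is $E\,(A_\nu\vartheta B_\nu-B_\nu\vartheta A_\nu)=-\kappa$. The differential equation reduces $\vartheta^2$ to lower powers with polynomial coefficients. Hence

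$$E\,\big(\mathcal DA_\nu\cdot\mathcal D'B_\nu-\mathcal DB_\nu\cdot\mathcal D'A_\nu\big)\in\mathbb C[y]\qquad\text{for all }\mathcal D,\mathcal D'\in\mathbb C[y,\vartheta].\tag{A.3}$$

The equations with indices $\nu$ and $\nu+1$ read $\mathcal R_-\mathcal R_+X=-\kappa^2\pi_\nu X$ and $\mathcal R_+\mathcal R_-X=-\kappa^2\pi_\nu X$, respectively. Thus $\mathcal R_\pm$ raise and lower the index, and are mutually inverse up to a constant. The leading terms give $\mathcal R_+A_\nu=\kappa A_{\nu+1}$ and $\mathcal R_-B_{\nu+1}=-\kappa B_\nu$, so that $\mathcal R_+B_\nu=\kappa\pi_\nu B_{\nu+1}$.

For every $p\in\mathbb Z$ there is therefore an operator in $\mathbb C[y,\vartheta]$ that maps

$$(A_\nu,B_\nu)\ \longmapsto\ (A_{\nu+p-1},\,\Pi\,B_{\nu+p-1}),\qquad\Pi=\prod_{j=1}^{p-1}\pi_{\nu+j-1}.$$

Let $(\kappa,\nu,b)$ refer to the first copy in Sec. 4.2. The second copy then has parameters $(-\kappa,-\nu-p,2-b)$. Substitution shows that its solutions are

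$$(\tilde A,\tilde B)=E\cdot(B_{\nu+p-1},A_{\nu+p-1}).$$

Conjugation by $E$ preserves $\mathbb C[y,\vartheta]$. Hence (A.3) implies

$$\Pi\;\mathcal DA_\nu\cdot\mathcal D'\tilde A-\mathcal DB_\nu\cdot\mathcal D'\tilde B\in\mathbb C[y].\tag{A.4}$$

### A.3 Expansion near a zero of $\sigma V'$

Restore $\lambda$ and put $\hat y=y-z_i$. For $i\ge1$, the $m$-th moment of the $i$-th cluster enters (4.4) and (4.5) with weight $(\lambda/\hat y)^m$, and $\zeta$ counts as $\lambda^2/\hat y$. So the factors $\mathcal X_\pm$ in (4.7) are power series in $\hat y$ and $\lambda/\hat y$. For $i=0$ they are power series in $\hat y$ and $\lambda^2/\hat y$.

We may therefore substitute $\hat y=\lambda\bar y$, or $\hat y=\lambda^2\bar y$ for $i=0$, and expand in $\lambda$ at fixed $\bar y$. Distinct monomials remain distinct, and the exponentials in (4.7) cancel between the two copies. It thus suffices to show that no negative powers of $\bar y$ occur.

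In this expansion, average over all clusters other than the $i$-th. What remains is a single-cluster correlator with an insertion $F$. At each order, $F$ is polynomial in $\bar y$ and in the local moments. The extra particle in (4.5) couples to $f$, to $R_i$ and to the other clusters exactly as a member of the $i$-th cluster does. The binomial theorem shows that the rule (4.6) is unaffected by treating part of $V'(y)$ as a perturbation. Hence the same $F$ occurs in $X_+$ with charges $a$ and in $X_-$ with charges $a-ue_i$.

It remains to compare prefactors. The extra particle contributes $e^{-U(z_i)/v}\prod_{j\ne i}(z_i-z_j)^{-2a_j/v}$, with the exponential absent for $i=0$. This cancels the corresponding factors of $Z_{\rm cl}(a-ue_i)/Z_{\rm cl}(a)$. The ordering of $z_i-z_j$ is immaterial, because its exponents in the two copies add up to the even integer $2p_j$.

The remaining power of $g_i$, including the one in (A.2), is $g_i^{-\nu-1/2}$ for $i\ge1$ and $g_0^{-2\nu-b}$ for $i=0$. In the product of the two copies this becomes $g_i^{p_i-1}$ or $g_0^{2p_0-2}$, which we denote by $\mathcal G$.

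By (A.1), the difference between the $k$-th term of $\Gamma_+$ and the $(k-e_i)$-th term of $\Gamma_-$ is, at each order, a linear combination of expressions

$$w_k\,\mathcal DA_\nu\cdot\mathcal D'\tilde A-w_{k-e_i}\,\mathcal G\;\mathcal DB_\nu\cdot\mathcal D'\tilde B .$$

Since $\nu+b=a_0'/v+1$ for the Laguerre cluster, the condition (4.9) says precisely that $w_k/w_{k-e_i}=\mathcal G\,\Pi$. These expressions are therefore polynomials by (A.4). An additional $\sigma\partial_y$ only changes $\mathcal D'$. This completes the proof of (4.10).
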